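\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\gw}{\,g(\mathrm{d}\omega)}
\newcommand{\Id}{\mathrm{Id}}
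\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{The Penrose Criterion and Global Incoherence\\ in the Kuramoto Mean Field Game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the discounted Kuramoto mean field game with random intrinsic frequencies. For every frequency distribution and every coupling strength, we prove that the incoherent equilibrium is stable if and only if a Penrose condition holds. The stability threshold therefore equals the Penrose constant of Carmona, Cormier and Soner, which was known to be a lower bound for special distributions. An entropy identity then shows that all Nash equilibria converge to incoherence up to the critical coupling of the homogeneous game, whatever the frequencies. Finally, we find the exact threshold for global convergence in two regimes: for symmetric distributions when the noise is large, and for distributions with a nonnegative Fourier transform when the discount rate is large.
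\end{abstract}

\noindent\textbf{Key words:} Mean field games, Kuramoto model, Penrose criterion, entropy method.

\smallskip
\noindent\textbf{Mathematics Subject Classification:} 35Q89, 91A16, 35B35, 92B25

\section{Introduction}

The game version of Kuramoto's model goes back to Yin, Mehta, Meyn and Shanbhag \cite{YMMS,YMMS2}. We work with the discounted formulation of Carmona, Cormier and Soner \cite{CCS,CCS2}. Oscillators on the torus rotate at intrinsic frequencies drawn from a distribution $g$ and feel a noise of strength $\sigma>0$. Each one steers its phase so as to balance its effort against a misalignment penalty of size $\kappa$, with discount rate $\beta>0$. If $m$ denotes the uniform measure on the torus, the incoherent state $m\otimes g$ is an equilibrium for every $\kappa$, and one wants to know when the population settles there.

Two thresholds are introduced in \cite{CCS2} for this purpose:
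\begin{align*}
\kappa_1(g)&:=\inf\{\kappa:\ \text{a non-uniform stationary equilibrium exists at each }\kappa'\ge\kappa\},\\
\kappa_2(g)&:=\sup\{\kappa:\ m\otimes g\text{ is stable at each }\kappa'\le\kappa\}.
\end{align*}
They are compared with constants read from the function
\begin{equation}\label{eq:P}
P(\zeta):=\int_\R\frac{g(\mathrm d\omega)}{(\gamma+i\omega-\zeta)(\frac{\sigma^2}2+\zeta-i\omega)},
\qquad -\frac{\sigma^2}2<\Re\zeta<\gamma:=\beta+\frac{\sigma^2}2 .
\end{equation}
These are the Penrose constant and, for symmetric $g$, the bifurcation point:
\[
\kappa_P(g):=\inf\{\kappa>0:\ \kappa P(i\theta)=2\text{ for some }\theta\in\R\},\qquad \kappa_c(g):=2/P(0).
\]
Let $\varphi(t):=\int e^{i\omega t}\gw$. For symmetric $g$ with a first moment, \cite{CCS2} proves that $\kappa_1\le\kappa_c$ and gives three lower bounds for $\kappa_2$. They are $\gamma\sigma^2$ in general, $\kappa_c$ if $\varphi\ge0$, and $\kappa_P$ if $g$ has finite support. No upper bound for $\kappa_2$ is given. On the basis of numerical experiments, the authors expect that
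\begin{equation}\label{eq:conj}
\kappa_1(g)=\kappa_2(g)=\kappa_P(g)=\kappa_c(g)\qquad\text{when }\varphi\ge0 .
\end{equation}

Recent progress concerns the homogeneous game $g=\delta_0$, for which $\kappa_c=\gamma\sigma^2$. H\"ofer \cite{Hofer} shows that every equilibrium converges weakly to $m$ when $\kappa<\gamma\sigma^2$. Munoz \cite{Munoz} proves that a synchronized stationary equilibrium exists exactly when $\kappa>\gamma\sigma^2$ and is unique up to rotations; see \cite{CC} for an earlier result at strong coupling. Both works use that the optimal drift is a gradient on the torus, which a nonzero frequency destroys. Local turnpike estimates for games with a quadratic Hamiltonian are obtained in \cite{CdB} under a positivity assumption. For the classical Kuramoto equation, we refer to \cite{SM,Dietert} for the Penrose criterion and to \cite{Dietert} for global stability.

Our first result, Theorem~\ref{th:penrose}, decides the stability of $m\otimes g$ for all $\kappa$ and all $g$. It yields
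\[
\kappa_2(g)=\kappa_P(g)\qquad\text{for every probability measure }g,
\]
with no assumption of symmetry, moments or support, and it proves the last two equalities in \eqref{eq:conj}. Our second result, Theorem~\ref{th:global}, makes the local bound $\kappa_2\ge\gamma\sigma^2$ global: for every $g$ and $\kappa\le\gamma\sigma^2$, all equilibria converge to $m\otimes g$, with a rate. Our third result, Theorem~\ref{th:sharp}, extends global convergence to the exact threshold $\kappa_c(g)$ if the noise is large, or if $\varphi\ge0$ and the discount rate is large. All of \eqref{eq:conj} holds in these regimes.

We do not prove $\kappa_1=\kappa_c$ for $\varphi\ge0$ at all values of $\beta$ and $\sigma$. In that generality, Theorem~\ref{th:gap} only excludes synchronization of small amplitude for $\kappa\le\kappa_c$.

Section~\ref{sec:model} presents the model and the statements, and Section~\ref{sec:response} describes the optimal response of a player. The Penrose criterion is proved in Section~\ref{sec:penrose} and the entropy estimates in Section~\ref{sec:entropy}. Section~\ref{sec:small} treats equilibria of small amplitude, and Section~\ref{sec:sharp} combines these tools to obtain the global threshold. Standard parabolic facts are recalled in the Appendix.

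\section{Model and Results}\label{sec:model}

Let $\T:=\R/2\pi\mathbb Z$, $m(\mathrm dx):=\mathrm dx/2\pi$, and let $g$ be any probability measure on $\R$. All probability measures on $\T\times\R$ below have second marginal $g$ and are written $\mu=\mu^\omega(\mathrm dx)\gw$. Given a flow $(\mu_t)_{t\ge0}$, a player of frequency $\omega$ has the state
\[
X_t=X_0+\omega t+\int_0^t\alpha_s\dd s+\sigma B_t\in\T,\qquad X_0\sim\mu_0^\omega,
\]
where $B$ is a Brownian motion. Among progressively measurable controls $\alpha$, the player minimizes
\[
\mathbb E\int_0^\infty e^{-\beta t}\Big[\frac12\alpha_t^2+\kappa\int2\sin^2\Big(\frac{X_t-y}2\Big)\mu_t(\mathrm dy,\R)\Big]\dd t .
\]
The flow is a (Nash) \emph{equilibrium} if, for $g$-a.e.\ $\omega$, an optimal state has law $\mu_t^\omega$ for all $t$. We use the order parameter, the relative entropy and a gauge of the distance to incoherence:
\[
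Z(t):=\int e^{ix}\dd\mu_t,\qquad \cH(t):=\int\log\frac{\mathrm d\mu_t}{\mathrm d(m\otimes g)}\dd\mu_t,\qquad
\delta(\nu):=\operatorname*{ess\,sup}_{\omega}\max_{l=1,2}\Big|\int e^{ilx}\nu^\omega(\mathrm dx)\Big| .
\]

\begin{definition}\label{def:stable}
The measure $m\otimes g$ is \emph{stable} at $\kappa$ if there are $C,\lambda,\epsilon>0$ such that every $\nu$ with $\delta(\nu)\le\epsilon$ is the initial value of an equilibrium satisfying $\delta(\mu_t)\le Ce^{-\lambda t}\delta(\nu)$ for all $t\ge0$.
\end{definition}

\begin{remark}
The definition in \cite{CCS2} is written frequency by frequency. A class of players that starts uniform is disturbed by the other classes, so the right-hand side must be read with the supremum over $\omega$. This is also the gauge used in the proofs of \cite{CCS2}. Our proof of instability uses only the weaker bound $|Z(t)|\le Ce^{-\lambda t}\delta(\nu)$, so it covers both readings.
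\end{remark}

\subsection{Main Results}

\begin{theorem}[Penrose criterion]\label{th:penrose}
For every $g$ and every $\kappa\ge0$, the measure $m\otimes g$ is stable at $\kappa$ if and only if
\begin{equation}\label{eq:penrose}
\kappa P(\zeta)\ne2\qquad\text{whenever }0\le\Re\zeta\le\beta .
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:threshold}
For every $g$, $\kappa_2(g)=\kappa_P(g)$. If $\varphi\ge0$, then $\kappa_P(g)=\kappa_c(g)$, and $m\otimes g$ is stable exactly when $\kappa<\kappa_c(g)$.
\end{corollary}

In general the stable couplings do not form an interval, as Example~\ref{ex:reentrant} shows. The next results concern all equilibria, with arbitrary initial data.

\begin{theorem}[Global convergence]\label{th:global}
Let $g$ be arbitrary and consider any equilibrium. If $\kappa<\gamma\sigma^2$, then
\[
\cH(t)\le e^{-\lambda(t-s)}\cH(s)<\infty,\qquad 0<s\le t,
\]
where $\lambda>0$ solves $\lambda(\lambda+\beta)=\gamma\sigma^2-\kappa$. If $\kappa=\gamma\sigma^2$, then $\cH(t)=O(1/t)$.
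\end{theorem}

Since $\kappa_c(\delta_0)=\gamma\sigma^2$, no larger constant works for all $g$. For a given $g$ one can go further.

\begin{theorem}[Global threshold]\label{th:sharp}
There is a universal constant $\epsilon_0>0$, and for each $g$ with $\varphi\ge0$ and each $\sigma$ a number $\beta_0(g,\sigma)$, with the following property. Suppose that either
\begin{itemize}
\item[(i)] $g$ is symmetric and $\int\min(1,|\omega|/\sigma^2)\gw\le\epsilon_0$, or
\item[(ii)] $\varphi\ge0$ and $\beta\ge\beta_0(g,\sigma)$.
\end{itemize}
Then every equilibrium satisfies $\cH(t)\to0$ if $\kappa\le\kappa_c(g)$, while a non-uniform stationary equilibrium exists if $\kappa>\kappa_c(g)$. Moreover $\kappa_1=\kappa_2=\kappa_P=\kappa_c$.
\end{theorem}

Any fixed symmetric $g$ satisfies (i) for large $\sigma$, whatever $\beta$ is. Centered Gaussian and Cauchy laws have $\varphi\ge0$. We do not compute $\epsilon_0$ or $\beta_0$.

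\begin{theorem}[Small amplitudes]\label{th:gap}
Let $\varphi\ge0$ and let $\beta,\sigma>0$ be arbitrary. There is $r>0$ such that, for $\kappa\le\kappa_c(g)$, every equilibrium with $\limsup_{t\to\infty}|Z(t)|<r$ satisfies $\cH(t)\to0$.
\end{theorem}

\section{The optimal response}\label{sec:response}

With $D=\sigma^2/2$, the time change $t\mapsto Dt$ replaces $(\omega,\beta,\kappa)$ by $(\omega/D,\beta/D,\kappa/D^2)$. Hence, except in Example~\ref{ex:reentrant}, we take
\[
\sigma^2=2,\qquad \gamma=1+\beta .
\]
Up to a constant, the misalignment cost is $-\Re(\overline{h(t)}e^{ix})$ with $h=\kappa Z$. We first regard the \emph{field} $h$ as given.

Write $|\cdot|_\infty$ for the supremum norm on $\T$ and $S^\omega_\tau:=e^{\tau(\partial_{xx}+\omega\partial_x)}$. For a universal constant $C$,
\[
|\partial_xS^\omega_\tau f|_\infty\le\chi(\tau)|f|_\infty,\qquad\chi(\tau):=C(1+\tau^{-1/2})e^{-\tau},
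\]
and $|S^\omega_\tau f|_\infty\le Ce^{-\tau}|f|_\infty$ if $f$ has mean zero. Set
\begin{gather*}
W_\omega h(t):=\int_0^\infty e^{-(\gamma+i\omega)\tau}h(t+\tau)\dd\tau,\qquad
\cU h:=-\Im\big(\overline{W_\omega h}\,e^{ix}\big),\\
\cB f(t):=\frac12\int_0^\infty e^{-\beta\tau}\partial_xS^\omega_\tau f(t+\tau)\dd\tau .
\end{gather*}
The following standard facts are justified in Appendix~\ref{app}.

\begin{lemma}\label{lem:response}
Let $h:\R_+\to\C$ be bounded and continuous. The optimal control of a player of frequency $\omega$ is unique. It is given by a feedback $u(t,x)$, which satisfies
\begin{equation}\label{eq:u}
u_t+u_{xx}+(\omega+u)u_x=\beta u+\Im(\bar he^{ix}),\qquad
|u(t)|_\infty\le\int_0^\infty e^{-\beta\tau}|h(t+\tau)|\dd\tau ,
\end{equation}
and is the only bounded solution of
\begin{equation}\label{eq:mild}
u=\cU h+\cB(u^2).
\end{equation}
For $t>0$ the optimal state has a density $\rho$ with respect to $m$, and
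\begin{equation}\label{eq:fp}
\rho_t=\rho_{xx}-((\omega+u)\rho)_x .
\end{equation}
For each $t_1>0$, the functions $u$ and $\log\rho$ and each of their $x$-derivatives are bounded on $[t_1,\infty)\times\T$, uniformly in $\omega$ and in the initial law.
\end{lemma}

We write $\av{\cdot}$ for the integral against the law of the optimal state at time $t$, and $z_l^\omega(t):=\av{e^{ilx}}$. By It\^o's formula,
\begin{equation}\label{eq:modes}
\dot z_l=(il\omega-l^2)z_l+il\av{ue^{ilx}} .
\end{equation}
The equilibria starting from $\nu$ correspond to the bounded continuous solutions of $h=\kappa\int z_1^\omega\gw$.

\section{The Penrose criterion}\label{sec:penrose}

\subsection{Linearization}

Let $C_\lambda$ be the space of continuous functions on $\R_+$ with $\|h\|_\lambda:=\sup_te^{\lambda t}|h(t)|<\infty$. For functions of $(t,x)$ we also take the supremum in $x$. Set
\[
V_\omega w(t):=\int_0^te^{(i\omega-1)(t-s)}w(s)\dd s,\qquad L:=\frac12\int V_\omega W_\omega\gw .
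\]

\begin{lemma}\label{lem:expand}
Let $0<\lambda<1$. There are $\eta,C>0$ such that, for every initial law $\nu$, for $g$-a.e.\ $\omega$, and for $\|h\|_\lambda,\|h'\|_\lambda\le\eta$,
\[
z_1^\omega=e^{(i\omega-1)t}z_1^\omega(0)+\tfrac12V_\omega W_\omega h+R^\omega[h],\qquad
\|z_2^\omega\|_\lambda\le C(\delta(\nu)+\|h\|_\lambda),
\]
where $R^\omega[0]=0$ and
\[
\|R^\omega[h]-R^\omega[h']\|_\lambda\le C\big(\delta(\nu)+\|h\|_\lambda+\|h'\|_\lambda\big)\|h-h'\|_\lambda .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:u}, $\|u\|_\lambda\le\|h\|_\lambda/\beta$. The bound on $z_2$ then follows from \eqref{eq:modes}. Let $w=W_\omega h$ and $\tilde u=\cB(u^2)$. Since $iue^{ix}=\frac12w-\frac12\bar we^{2ix}+i\tilde ue^{ix}$, the formula for $z_1$ holds with
\[
R^\omega[h]=V_\omega\big(-\tfrac12\bar wz_2+i\av{\tilde ue^{ix}}\big).
\]
The operators $V_\omega,W_\omega,\cB$ are bounded for $\|\cdot\|_\lambda$, uniformly in $\omega$. For small $\eta$, subtracting the equations \eqref{eq:mild} for $h$ and $h'$ gives
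\[
\|u-u'\|_\lambda\le C\|h-h'\|_\lambda,\qquad
\|\tilde u-\tilde u'\|_\lambda\le C(\|h\|_\lambda+\|h'\|_\lambda)\|h-h'\|_\lambda .
\]
By Girsanov's theorem and Pinsker's inequality, the total variation distance between the two optimal laws is at most $C(\int_0^\infty|u-u'|_\infty^2\dd t)^{1/2}\le C\|h-h'\|_\lambda$ at all times. In the formula for $R^\omega$, the law is integrated against $\bar we^{2ix}$ or $\tilde ue^{ix}$, and these decay like $e^{-\lambda t}$. The estimate follows.
\end{proof}

As observed in \cite{CCS2}, $L$ is a convolution up to a boundary term. Put
\[
a_0(t):=\frac{e^{-t}\one_{t\ge0}+e^{\gamma t}\one_{t<0}}{2(\gamma+1)},\qquad a:=a_0\varphi .
\]
If $h$ is extended by zero to $t<0$, Fubini's theorem gives
\begin{equation}\label{eq:L}
Lh(t)=a*h(t)-\frac{e^{-t}}{2(\gamma+1)}\int_0^\infty\varphi(t-s)e^{-\gamma s}h(s)\dd s,\qquad t\ge0 .
\end{equation}
Also $\hat a(\zeta):=\int_\R e^{-\zeta t}a(t)\dd t=P(\zeta)/2$. Three properties of $P$ follow directly from \eqref{eq:P}. It tends to zero as $|\Im\zeta|\to\infty$, uniformly on closed substrips. It satisfies $P(\beta-\bar\zeta)=\overline{P(\zeta)}$. It is positive on the middle line:
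\begin{equation}\label{eq:middle}
P(\tfrac\beta2+i\theta)=\int\frac{g(\mathrm d\omega)}{|\gamma+i\omega-\frac\beta2-i\theta|^2}>0 .
\end{equation}

\subsection{Invertibility}

We first solve the linear equation in the space defined by the discount factor, where $L$ is self-adjoint. We then show that the solution decays.

\begin{proposition}\label{pr:invert}
If \eqref{eq:penrose} holds, then $\Id-\kappa L$ has a bounded inverse on $C_\lambda$ for some $\lambda\in(0,1)$.
\end{proposition}

\begin{proof}
\textbf{Step 1.} In $\HH:=L^2(\R_+,e^{-\beta t}\mathrm dt)$, the operator $V_\omega$ is the adjoint of $W_\omega$, because $\gamma=1+\beta$. So $L$ is self-adjoint and nonnegative. Extend $h\in\HH$ by zero. On the whole line, $W_\omega h$ has Laplace transform $\hat h(\zeta)/(\gamma+i\omega-\zeta)$. Plancherel's identity and \eqref{eq:middle} give
\[
(h,Lh)_\HH\le\frac12\iint_{\R^2}e^{-\beta t}|W_\omega h|^2\dd t\gw\le\frac12\max_\theta P(\tfrac\beta2+i\theta)\,\|h\|_\HH^2 .
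\]
On the middle line $\kappa P$ is real, vanishes at infinity and omits the value $2$. Hence $\kappa\|L\|_\HH<1$. For any $\lambda>0$ and $\phi\in C_\lambda\subset\HH$, the equation $h=\phi+\kappa Lh$ thus has a unique solution in $\HH$. It is continuous and $\|h\|_\HH\le C\|\phi\|_\lambda$.

\textbf{Step 2.} Choose $\lambda\in(0,\frac12)$ so that $|1-\kappa\hat a|$ is bounded below on $-2\lambda\le\Re\zeta\le\beta$. For $c\in[-2\lambda,\beta]$ set
\[
r(t):=\kappa a(t)+\frac1{2\pi i}\int_{\Re\zeta=c}e^{\zeta t}\frac{\kappa^2\hat a(\zeta)^2}{1-\kappa\hat a(\zeta)}\dd\zeta .
\]
The integral converges absolutely because $e^{-ct}a\in L^2$, and by Cauchy's theorem it does not depend on $c$. Therefore $|r(t)|\le C\min(e^{-2\lambda t},e^{\beta t})$, and $1+\hat r=(1-\kappa\hat a)^{-1}$ on the middle line.

\textbf{Step 3.} Extend the solution $h$ by zero and let $\psi:=h-\kappa a*h$ on $\R$. We have $\int_0^\infty e^{-\gamma s}|h(s)|\dd s\le C\|h\|_\HH$. For $t\ge0$, \eqref{eq:L} then gives $|\psi(t)|\le|\phi(t)|+Ce^{-t}\|h\|_\HH$. For $t<0$ we have $|\psi(t)|\le Ce^{\gamma t}\|h\|_\HH$. So $\sup_\R e^{\lambda t}|\psi|\le C\|\phi\|_\lambda$. Taking transforms on the middle line, $h=\psi+r*\psi$. Since $e^{\lambda t}r$ is integrable, $\|h\|_\lambda\le C\|\phi\|_\lambda$.
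\end{proof}

\subsection{Proof of Theorem~\ref{th:penrose}}

For a bounded measurable $\xi:\R\to\C$, let $\phi_\xi(t):=\int e^{(i\omega-1)t}\xi(\omega)\gw$.

\medskip\noindent\emph{Sufficiency.} Assume \eqref{eq:penrose}, and take $\lambda$ from Proposition~\ref{pr:invert}. Given $\nu$, set $\xi(\omega)=z_1^\omega(0)$. A fixed point of
\[
h\mapsto\kappa(\Id-\kappa L)^{-1}\Big(\phi_\xi+\int R^\omega[h]\gw\Big)
\]
is an equilibrium field. The image of $0$ has norm at most $C_0\delta(\nu)$. If $\delta(\nu)$ is small, Lemma~\ref{lem:expand} shows that the map is $\frac12$-Lipschitz on the ball of radius $2C_0\delta(\nu)$ of $C_\lambda$. So it has a fixed point there, and the same lemma gives $\delta(\mu_t)\le Ce^{-\lambda t}\delta(\nu)$.

\medskip\noindent\emph{Necessity.} Assume that $m\otimes g$ is stable, with a rate $\lambda$ that we may take in $(0,1)$. Consider the linear system
\begin{equation}\label{eq:linear}
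\dot z=(i\omega-1)z+\tfrac12w,\qquad\dot w=(\gamma+i\omega)w-\kappa\int z\gw
\end{equation}
for functions $z,w$ of $(t,\omega)$ that are bounded in $\omega$, locally uniformly in $t$.

\textbf{Step 1.} \emph{For every bounded $\xi$, \eqref{eq:linear} has a solution of size $O(e^{-\lambda t})$ with $z(0)=\xi$.}
For small $\epsilon$, take $\nu^\omega=(1+2\epsilon\Re(\overline{\xi(\omega)}e^{ix}))m$, so that $z_1^\omega(0)=\epsilon\xi(\omega)$ and $z_2^\omega(0)=0$. Stability provides an equilibrium field $\epsilon h_\epsilon$ with $\|h_\epsilon\|_\lambda\le C$. By Lemma~\ref{lem:expand},
\[
h_\epsilon=\kappa\phi_\xi+\kappa Lh_\epsilon+O(\epsilon)\qquad\text{in }C_\lambda .
\]
Let $h$ be a weak-$*$ limit point in $L^\infty(\R_+)$ as $\epsilon\to0$. By \eqref{eq:L}, $Lh_\epsilon\to Lh$ pointwise along the subsequence. Thus $h=\kappa\phi_\xi+\kappa Lh$ and $h\in C_\lambda$. The required solution is $w=W_\omega h$, $z=e^{(i\omega-1)t}\xi+\frac12V_\omega w$.

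\textbf{Step 2.} The system is Hamiltonian up to the discount. For two solutions $(z,w)$ and $(z',w')$, let
\[
\Omega(t):=\int(z\overline{w'}-w\overline{z'})\gw .
\]
When the integrand is differentiated, the terms in $i\omega$ and in $w\overline{w'}$ cancel. The coupling terms cancel after integration in $\omega$. We are left with $\dot\Omega=\beta\Omega$. Consequently $\Omega(0)=0$ whenever $\Omega(t)=o(e^{\beta t})$.

\textbf{Step 3.} Suppose that $\kappa P(\zeta)=2$ with $0\le\Re\zeta\le\beta$. Then
\[
w_*=\frac{e^{\zeta t}}{\gamma+i\omega-\zeta},\qquad z_*=\frac{w_*}{2(1+\zeta-i\omega)}
\]
solves \eqref{eq:linear}, and $\kappa\int z_*\gw=e^{\zeta t}$. Subtract from it a decaying solution from Step 1 with $\xi=z_*(0)$. The difference $(z,w)$ is $O(e^{\beta t})$ and has $z(0)=0$. Pair it with a decaying solution $(z',w')$ whose initial value $z'(0)=\xi'$ is arbitrary. Step 2 gives $\int w(0)\overline{\xi'}\gw=0$, so $w(0)=0$ almost everywhere. Gronwall's lemma applies to $\int(|z|+|w|)\gw$, since the terms in $i\omega$ do not affect moduli. It shows that the difference vanishes for all $t$. Hence $e^{\zeta t}$ tends to zero, which contradicts $\Re\zeta\ge0$.\qed

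\subsection{Proof of Corollary~\ref{cor:threshold}}

By \eqref{eq:middle} and the decay at infinity, $P$ has a largest real value $p>0$ on the strip $0\le\Re\zeta\le\beta$. By the open mapping theorem it is attained on the boundary, and by the symmetry of $P$ it is attained on the imaginary axis. So $\kappa_P=2/p$. Condition \eqref{eq:penrose} holds for $\kappa<2/p$ and fails at $2/p$, which gives $\kappa_2=\kappa_P$.

If $\varphi\ge0$, then $a\ge0$ and $|P(i\theta)|\le P(0)$, so $p=P(0)$. Moreover $P$ is real along the path that joins $0$ to $\beta/2$ and then follows the middle line. It takes every value of $(0,P(0)]$ on this path, so \eqref{eq:penrose} fails for all $\kappa\ge\kappa_c$.\qed

\begin{example}\label{ex:reentrant}
Incoherence can regain stability when the coupling increases. In the original units, let $\sigma^2=3p$ and $g=p\delta_0+(1-p)\mathcal C$, where $\mathcal C$ is the Cauchy law with center $1/4$ and scale $1$. Put $c=1-i/4$, $y=\zeta+3p/2$ and $\kappa=2K(\beta+\sigma^2)$. Uniformly on $0\le\Re\zeta\le\beta/2$,
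\[
\frac\kappa2P(\zeta)=K\Big(\frac py+\frac{1-p}{y+c}\Big)+O(1/\beta).
\]
The main term equals $1$ at the roots of $y^2+(c-K)y-Kpc$. These are $K-c+O(p)$ and $pKc/(c-K)+O(p^2)$. The real part of $Kc/(c-K)$ equals $15/8$ for $K=3/4$ and is below $1.15$ for $K=0.99$. Fix $p$ small. Then there is a root with $\Re y>3p/2$ in the first case, and none with $\Re y\ge3p/2$ in the second. By Rouch\'e's theorem and the symmetry of $P$, for large $\beta$ the measure $m\otimes g$ is unstable at $K=3/4$ and stable at $K=0.99$.
\end{example}

\section{Entropy estimates}\label{sec:entropy}

We differentiate the entropy twice in time. Computations of this kind are familiar for first order games \cite{GS} and for Schr\"odinger bridges \cite{Conforti}. For stationary solutions with $\omega=0$, ours reduces to the heat flow criterion of \cite{Hofer}. The point here is that the frequency drops out.

For a smooth positive probability density $\rho$, write $\ell=\log\rho$, $H=\av{\ell}$ and $I=\av{\ell_x^2}$. Let $\Psi$ be the increasing convex function equal to $s^2/8$ on $[0,4]$ and to $s-2$ on $[4,\infty)$.

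\begin{lemma}\label{lem:ineq}
We have $2H\le I\le\av{\ell_{xx}^2}$ and $2|\av{e^{ix}}|^2\le I-\Psi(I)$.
\end{lemma}

\begin{proof}
The first inequality is the sharp logarithmic Sobolev inequality on the circle \cite{Weissler}. The second is also used in \cite{Hofer}. With $f=\sqrt\rho$, integration by parts and Wirtinger's inequality give
\[
\av{\ell_{xx}^2}=4\int f_{xx}^2\dd m+\frac43\int\frac{f_x^4}{f^2}\dd m\ge4\int f_x^2\dd m=I .
\]
For the third, let $f_l$ be the Fourier coefficients of $f$ and $E=\sum_{l\ge1}|f_l|^2$. Then $f_0^2+2E=1$ and $E\le\min(\frac12,\frac I8)$. By the Cauchy--Schwarz inequality,
\[
|\av{e^{ix}}|^2=4\Big|\sum_{l\ge0}f_{l+1}\bar f_l\Big|^2\le4E(1-E).
\]
The right-hand side increases with $E$ on $[0,\frac12]$, and the claim follows.
\end{proof}

\begin{proposition}\label{pr:identity}
In the setting of Lemma~\ref{lem:response}, let $b=\omega+u-\ell_x$. For $t>0$,
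\[
\ddot H-\beta\dot H=\av{b_x^2}+\av{\ell_{xx}^2}+\beta I-\Re(\bar hz_1).
\]
\end{proposition}

\begin{proof}
Equation \eqref{eq:fp} reads $\rho_t+(b\rho)_x=0$, so $(\partial_t+b\partial_x)\ell=-b_x$. With $Y=\av{u_x}$ and $\av{\ell_{xx}}=-I$, we obtain
\[
\dot H=-\av{b_x}=-Y-I,\qquad
\dot I=-2\av{\ell_x(b_{xx}+b_x\ell_x)}=2\av{b_x\ell_{xx}} .
\]
Differentiating \eqref{eq:u} in $x$ and using \eqref{eq:fp},
\[
\dot Y=\av{u_{xt}+u_{xxx}+(\omega+u)u_{xx}}=\beta Y-\av{u_x^2}+\Re(\bar hz_1).
\]
Hence $\ddot H-\beta\dot H=\av{u_x^2}-2\av{b_x\ell_{xx}}+\beta I-\Re(\bar hz_1)$. It remains to substitute $u_x=b_x+\ell_{xx}$.
\end{proof}

Now consider an equilibrium, so that $\cH=\int H\gw$, and set $\cI=\int I\gw$. By Lemma~\ref{lem:response}, $H$, $\dot H$ and $\ddot H$ are bounded on each $[t_1,\infty)$, uniformly in $\omega$. So we may integrate the identity against $g$. Lemma~\ref{lem:ineq} and Jensen's inequality give
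\begin{equation}\label{eq:master}
\ddot\cH-\beta\dot\cH\ge\gamma\cI-\kappa|Z|^2\ge\Big(\gamma-\frac\kappa2\Big)\cI+\frac\kappa2\Psi(\cI),\qquad\cI\ge2\cH .
\end{equation}

\subsection{Proof of Theorem~\ref{th:global}}

Let $\kappa<2\gamma$ and $\lambda(\lambda+\beta)=2\gamma-\kappa$. By \eqref{eq:master}, $y=\dot\cH+\lambda\cH$ satisfies $\dot y\ge(\beta+\lambda)y$. Since $y$ is bounded as $t\to\infty$, it is nonpositive. This is the first claim.

Let $\kappa=2\gamma$. As $\cH$ is bounded on $[1,\infty)$, \eqref{eq:master} gives $\ddot\cH-\beta\dot\cH\ge c_1\cH^2$ there, for some $c_1>0$. For small $c>0$, the function $y=\dot\cH+c\cH^2$ satisfies
\[
\dot y\ge(\beta+2c\cH)y+(c_1-c\beta-2c^2\cH)\cH^2\ge(\beta+2c\cH)y .
\]
Again $y\le0$, and so $\cH(t)=O(1/t)$.\qed

\medskip
Slightly above $2\gamma$, the same inequality still forces small amplitudes.

\begin{lemma}\label{lem:absorb}
If $0<\epsilon\le\frac14$ and $\kappa\le2\gamma(1+\epsilon)$, then every equilibrium has $\limsup_{t\to\infty}|Z(t)|^2\le8\epsilon$.
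\end{lemma}

\begin{proof}
By \eqref{eq:master}, $\ddot\cH-\beta\dot\cH\ge\gamma(\Psi(\cI)-\epsilon\cI)$. The function $\Psi(s)-\epsilon s$ is positive and increasing for $s>8\epsilon$. Hence
\[
\ddot\cH-\beta\dot\cH\ge\gamma(\Psi(2\cH)-2\epsilon\cH)>0\qquad\text{whenever }\cH>4\epsilon .
\]
If $\cH>4\epsilon$ and $\dot\cH\ge0$ at some time, then $e^{-\beta t}\dot\cH$ increases strictly from that time on, and $\dot\cH$ is unbounded. So $\cH$ decreases whenever it exceeds $4\epsilon$. If $\limsup\cH>4\epsilon$, it follows that $\inf_{t\ge1}\cH>4\epsilon$. Then the bounded function $\dot\cH-\beta\cH$ grows at least linearly, which is absurd. We conclude with Pinsker's inequality $|Z|^2\le2\cH$.
\end{proof}

\section{Equilibria of small amplitude}\label{sec:small}

From now on $g$ is symmetric, so $\varphi$ is real. We measure the field by $k:=h/\gamma$, which makes the estimates uniform in $\beta$. Unless stated otherwise, constants in this section are universal.

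\subsection{The cubic expansion}

Let $\cF f(t):=-\int_0^\infty\partial_xS^{-\omega}_\tau f(t-\tau)\dd\tau$. For a bounded measurable $k:\R\to\C$, consider on the whole time axis
\begin{equation}\label{eq:whole}
u=\cU(\gamma k)+\cB(u^2),\qquad n=\cF(u+un).
\end{equation}
The second equation is the mild form of \eqref{eq:fp} for $\rho=1+n$. Let $\|f\|_p$ be the $L^p(\R)$ norm of $t\mapsto|f(t)|_\infty$. For all $p\in[1,\infty]$, we have $\|\cU(\gamma k)\|_p\le\|k\|_p$, and $\cB,\cF$ have norm at most $\int\chi$.

Expand \eqref{eq:whole} in powers of $k$:
\[
u^{(1)}=\cU(\gamma k),\qquad u^{(j)}=\cB\sum_{i=1}^{j-1}u^{(i)}u^{(j-i)}\quad(j\ge2),\qquad
n^{(j)}=\cF\Big(u^{(j)}+\sum_{i=1}^{j-1}u^{(i)}n^{(j-i)}\Big).
\]
A term of degree $j$ is a sum of at most $C^j$ expressions. Each is built from $j$ copies of $u^{(1)}$ by products and at most $2j$ applications of $\cB$ or $\cF$. By H\"older's inequality,
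\begin{equation}\label{eq:series}
\|u^{(j)}\|_\infty+\|n^{(j)}\|_\infty\le C^j\|k\|_\infty^j,\qquad
\|n^{(j)}\|_{4/3}\le C^j\|k\|_\infty^{j-3}\|k\|_4^3\quad(j\ge3).
\end{equation}
For small $\|k\|_\infty$ the series converge to a solution of \eqref{eq:whole} of size $O(\|k\|_\infty)$. We define
\[
\cZ[k]:=\iint e^{ix}n\dd m\gw .
\]

The terms of degree one contain only the modes $e^{\pm ix}$, and those of degree two only $e^{\pm2ix}$. Let $-\Im(\bar w_1e^{ix})$, $-\Im(\bar w_2e^{2ix})$ and $-\Im(\bar w_3e^{ix})$ be respectively $u^{(1)}$, $u^{(2)}$ and the first harmonic of $u^{(3)}$. Let $p_1,p_2,p_3$ be the integrals of $e^{ix}n^{(1)}$, $e^{2ix}n^{(2)}$, $e^{ix}n^{(3)}$ against $m$. Put
\[
A_1=\gamma+i\omega,\qquad A_2=\gamma+3+2i\omega,\qquad D_1=1-i\omega,\qquad D_2=2-i\omega .
\]
Identifying modes in \eqref{eq:u} and \eqref{eq:modes}, we find that these functions are the bounded solutions of
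\begin{align*}
(A_1-\partial_t)w_1&=\gamma k,&(D_1+\partial_t)p_1&=\tfrac12w_1,\\
(A_2-\partial_t)w_2&=-\tfrac12w_1^2,&(2D_2+\partial_t)p_2&=w_1p_1+w_2,\\
(A_1-\partial_t)w_3&=\tfrac12\bar w_1w_2,&(D_1+\partial_t)p_3&=\tfrac12(w_3-\bar w_1p_2+w_2\bar p_1).
\end{align*}
Thus $\int p_1\gw=\gamma a*k$. Each equation is solved by convolution with an exponential of rate at least one. Hence
\begin{equation}\label{eq:trilinear}
p_3(t)=\int_{\R^3}k(t+s_1)k(t+s_2)\overline{k(t+s_3)}\,\Pi_\omega(\mathrm ds),\qquad\int(1+|s|)\,|\Pi_\omega|(\mathrm ds)\le C,
\end{equation}
for a complex measure $\Pi_\omega$. Solving the system with $k\equiv1$ shows that $\Pi_\omega(\R^3)=-q(\omega)$, where
\begin{equation}\label{eq:q}
q(\omega):=\frac{\gamma^3}{8A_1^2\bar A_1D_1}\Big[\frac1{A_1A_2}+\frac1{D_1D_2}-\frac1{A_2D_2}+\frac1{A_2\bar D_1}\Big].
\end{equation}

\subsection{A nondegeneracy condition}

Define
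\[
\Delta(\theta):=\frac\gamma2\big(P(0)-\Re P(i\theta)\big)=\int_\R\gamma a_0(t)\varphi(t)(1-\cos\theta t)\dd t,\qquad Q:=\int\Re q(\omega)\gw .
\]
We say that $g$ is \emph{$c$-nondegenerate} if $Q\ge c$ and $\Delta(\theta)\ge c\min(1,\theta^2)$ for all $\theta$. This forces $\kappa_P=\kappa_c$, because $\Re P(i\theta)\le P(0)$.

\begin{proposition}\label{pr:small}
For each $c>0$ there is $\eta>0$, depending on $c$ alone, with the following property. If $g$ is $c$-nondegenerate and $\kappa\le\kappa_c(g)$, then every equilibrium with $\limsup_{t\to\infty}\frac\kappa\gamma|Z(t)|<\eta$ satisfies $\cH(t)\to0$.
\end{proposition}

\begin{proof}
\textbf{Step 1.} Let $k\in L^2(\R)$ with $\|k\|_\infty\le\eta$. We claim that, if $\eta$ is small,
\begin{equation}\label{eq:quartic}
\Re\int\bar k\,\cZ[k]\dd t\le\frac\gamma{\kappa_c}\|k\|_2^2-\frac c2\|k\|_4^4 .
\end{equation}
Let $[k]^2:=\frac1{2\pi}\int\min(1,\theta^2)|\hat k(i\theta)|^2\dd\theta$. By Plancherel's identity, the term of degree one contributes at most $\frac\gamma{\kappa_c}\|k\|_2^2-c[k]^2$. The term of degree two vanishes. By \eqref{eq:series}, the terms of degree at least four contribute at most $C\eta\|k\|_4^4$.

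For degree three, note that $\|k(\cdot+s)-k\|_2\le(2+|s|)[k]$ and $\|k\|_6^3\le\eta\|k\|_4^2$. Removing the three shifts one at a time gives
\[
\Big|\int\overline{k(t)}\,k(t+s_1)k(t+s_2)\overline{k(t+s_3)}\dd t-\|k\|_4^4\Big|\le C(1+|s|)\,\eta\,[k]\,\|k\|_4^2 .
\]
By \eqref{eq:trilinear}, the contribution is at most $-Q\|k\|_4^4+C\eta([k]^2+\|k\|_4^4)$. Summing proves \eqref{eq:quartic}.

\textbf{Step 2.} We may assume $\kappa>0$. Take an equilibrium with $k=\frac\kappa\gamma Z$ and $|k|\le\eta$ on $[t_0,\infty)$, where $t_0\ge1$. Let $u$ be its feedback and $n=\rho-1$. By the uniqueness in Lemma~\ref{lem:response}, on $[t_0,\infty)$ the feedback is the sum of the series for $k\one_{[t_0,\infty)}$. In particular $|u|\le C\eta$ there.

For $T>t_0$, let $(u^T,n^T)$ be the small solution of \eqref{eq:whole} for $k_T:=k\one_{[t_0,T]}$. Put $d(t)=|u-u^T|_\infty\le C\eta$ and $d'(t)=|n-n^T|_\infty$. For $t_0\le t\le T$, Duhamel's formula gives
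\begin{align*}
d(t)&\le\eta e^{-(T-t)}+C\eta\int_0^\infty\chi(\tau)d(t+\tau)\dd\tau,\\
d'(t)&\le Ce^{-(t-t_0)}d'(t_0)+C\int_{t_0}^t\chi(t-s)\big(d(s)+\eta d'(s)\big)\dd s .
\end{align*}
Integrate over $[t_0,T]$ and absorb the terms carrying the factor $\eta$. Since $\int\tau\chi(\tau)\dd\tau<\infty$, we find that $\int_{t_0}^T(d+d')\dd t$ is bounded uniformly in $T$ and $\omega$. Hence $\int_{t_0}^T|Z-\cZ[k_T]|\dd t\le C'$, with $C'$ independent of $T$.

\textbf{Step 3.} By Step 2 and \eqref{eq:quartic},
\[
\frac\gamma\kappa\|k_T\|_2^2=\Re\int_{t_0}^T\bar k\,Z\dd t\le\frac\gamma{\kappa_c}\|k_T\|_2^2-\frac c2\|k_T\|_4^4+\eta C' .
\]
As $\kappa\le\kappa_c$, it follows that $k\in L^4(t_0,\infty)$. By \eqref{eq:u}, $|u(t)|_\infty\to0$ uniformly in $\omega$. Since $\rho$ is bounded, Duhamel's formula for \eqref{eq:fp} then gives $|\rho(t)-1|_\infty\to0$ uniformly in $\omega$. Thus $\cH(t)\to0$.
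\end{proof}

\subsection{Proof of Theorem~\ref{th:gap}}

The theorem follows from Proposition~\ref{pr:small} and the next lemma. We shall use the bounds
\begin{equation}\label{eq:a0}
\tfrac14e^{-t}\one_{t\ge0}\le\gamma a_0(t)\le\tfrac12e^{-|t|},\qquad\int_\R\gamma a_0\dd t=\tfrac12 .
\end{equation}

\begin{lemma}\label{lem:positive}
If $\varphi\ge0$, then $g$ is $c$-nondegenerate for some $c>0$. The constant can be chosen independent of $\beta$ for all large $\beta$.
\end{lemma}

\begin{proof}
Since $\varphi\ge0$ and $\varphi\ge\frac12$ near the origin, \eqref{eq:a0} gives $\Delta(\theta)\ge c\min(1,\theta^2)$ with $c$ independent of $\beta$. Next, using $A_2=\gamma+5-2D_1$, write
\[
q=\frac{\gamma^3}{8A_1^2\bar A_1A_2}\,M,\qquad
M=\frac1{A_1D_1}+\frac{\gamma+5}{D_1^2D_2}-\frac3{D_1D_2}+\frac1{D_1\bar D_1}.
\]
We have $M(\omega)=\int e^{i\omega t}f(t)\dd t$, where $f(t)=\frac{e^{\gamma t}}{\gamma+1}+\frac{e^t}2>0$ for $t<0$. For $t\ge0$, put $y=1-e^{-t}$, so that $t\ge y+y^2/2$. Then
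\[
e^tf(t)=\frac1{\gamma+1}+\frac12+(\gamma+5)(t-y)-3y
\ge\frac1{\gamma+1}+\frac12-\frac9{2(\gamma+5)}=\frac{\gamma^2-\gamma+6}{2(\gamma+1)(\gamma+5)}>0 .
\]
The factors $1/A_1$, $1/\bar A_1$ and $1/A_2$ are Fourier transforms of nonnegative integrable functions. So $q$ is the transform of a strictly positive integrable function $F$, and $Q=\int F\varphi\dd t>0$.

As $\beta\to\infty$, $q$ converges boundedly to $1/(8D_1^2D_2)$. Hence $Q$ tends to
\[
\frac18\int_0^\infty(t-1+e^{-t})e^{-t}\varphi(t)\dd t>0 .\qedhere
\]
\end{proof}

\section{The global threshold}\label{sec:sharp}

We now prove Theorem~\ref{th:sharp}. The supercritical statement is from \cite[Section 3]{CCS2}, and its proof needs no moment assumption. Indeed, for a constant real field $h$, let $G(h)$ be the order parameter of the invariant laws of the optimal states. The function $G$ is real by the symmetry of $g$, continuous and bounded, and $G(h)=h/\kappa_c+O(h^3)$ by Section~\ref{sec:small}. So $h=\kappa G(h)$ has a positive root when $\kappa>\kappa_c$.

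It remains to prove nondegeneracy, and convergence for $\kappa\le\kappa_c$. The first gives $\kappa_P=\kappa_c$, hence $\kappa_2=\kappa_c$ by Corollary~\ref{cor:threshold}. The second gives $\kappa_1=\kappa_c$, since a stationary equilibrium with $\cH(t)\to0$ is $m\otimes g$.

\subsection{Large noise}

Assume (i) and let $\epsilon=\int\min(1,|\omega|)\gw\le2\epsilon_0$. Then $0\le1-\varphi(t)\le(2+|t|)\epsilon$. By \eqref{eq:a0},
\[
\frac\gamma{\kappa_c}=\int\gamma a_0\varphi\dd t\ge\frac12-C\epsilon,\qquad
\Delta(\theta)\ge\frac{\theta^2}{4(1+\theta^2)}-C\epsilon\min(1,\theta^2).
\]
By \eqref{eq:q}, $q$ is bounded and Lipschitz with universal constants, and $q(0)\ge\frac1{16}$. So $Q\ge\frac1{16}-C\epsilon$. If $\epsilon_0$ is small, $g$ is therefore $\frac1{32}$-nondegenerate and $\kappa_c\le2\gamma(1+C\epsilon_0)$.

For $\kappa\le\kappa_c$, Lemma~\ref{lem:absorb} shows that every equilibrium has $\limsup\frac\kappa\gamma|Z|\le C\sqrt{\epsilon_0}$. All constants here are universal. Decreasing $\epsilon_0$ if necessary, we conclude by Proposition~\ref{pr:small}.\qed

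\subsection{Large discount rate}

As $\beta\to\infty$, the game approaches the classical Kuramoto equation with noise. We need a Liouville theorem for that equation which includes the critical coupling. The Fourier variables and the cancellation of the nonlinear terms in its proof are due to Dietert \cite{Dietert}. Let $\Lambda:=\int_0^\infty e^{-\xi}\varphi(\xi)\dd\xi$.

\begin{lemma}\label{lem:liouville}
Let $\varphi\ge0$ and $0\le K\le2/\Lambda$. Let $y_l(t,\xi)$, $l\ge1$, be uniformly continuous functions on $\R^2$ with $|y_l|\le1$. Set $y_0=\varphi(\xi)$ and $k(t)=Ky_1(t,0)$. Suppose that, in the sense of distributions,
\begin{equation}\label{eq:kuramoto}
\partial_ty_l=l\,\partial_\xi y_l-l^2y_l+\frac l2\big(ky_{l-1}-\bar ky_{l+1}\big),\qquad l\ge1 .
\end{equation}
Then $k\equiv0$.
\end{lemma}

\begin{proof}
Assume $K>0$. Integration along characteristics from $t=-\infty$ gives $\sup|y_l|\le\frac Kl\max_\pm\sup|y_{l\pm1}|$. By iteration, $\sup|y_l|$ decays faster than any power of $l$. Fix $T\in\R$ and $\epsilon\in(0,\frac12)$, and put
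\[
\|f\|^2:=\int_{-\infty}^Te^{2\epsilon(t-T)}|f(t)|^2\dd t,\qquad
N(\xi)^2:=\sum_{l\ge1}\|y_l(\cdot,\xi)\|^2,\qquad N_2(\xi)^2:=\sum_{l\ge2}\|y_l(\cdot,\xi)\|^2 .
\]

\textbf{Step 1.} Mollify all the $y_l$, including $y_0$, in $\xi$, keeping $k$ fixed. This preserves \eqref{eq:kuramoto} and makes the functions $C^1$. Multiply \eqref{eq:kuramoto} by $e^{2\epsilon(t-T)}\bar y_l/l$, take real parts, integrate over $t\le T$ and sum over $l$. The terms containing $k$ telescope, and the boundary terms at $t=T$ have a favorable sign. We obtain
\[
\tfrac12(N^2)'\ge(1-\epsilon)N^2+N_2^2-\tfrac12\varphi\|k\|N .
\]
Divide by $(N^2+\tau)^{1/2}$ and integrate over $[\xi_0,\infty)$ against $e^{-(1-\epsilon)(\xi-\xi_0)}$. Now remove the mollification and let $\tau\downarrow0$. With the convention $0/0=0$, this gives
\[
N(\xi_0)+\int_{\xi_0}^\infty e^{-(1-\epsilon)(\xi-\xi_0)}\frac{N_2^2}N\dd\xi
\le\frac{\|k\|}2\int_{\xi_0}^\infty e^{-(1-\epsilon)(\xi-\xi_0)}\varphi\dd\xi .
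\]
In particular $N\le\|k\|$ everywhere. For $\xi_0=0$, the right-hand side is at most $(\frac\Lambda2+\epsilon)\|k\|$, while $N(0)\ge\|k\|/K\ge\frac\Lambda2\|k\|$. Hence $\int_0^\infty e^{-\xi}N_2^2\dd\xi\le\epsilon\|k\|^2$. Letting $\epsilon\downarrow0$ and then $T\uparrow\infty$,
\begin{equation}\label{eq:dissipation}
\int_\R\int_0^\infty e^{-\xi}\sum_{l\ge2}|y_l|^2\dd\xi\dd t\le\frac12\limsup_{t\to-\infty}|k(t)|^2 .
\end{equation}

\textbf{Step 2.} Suppose that a solution has $y_l=0$ on $\{\xi\ge0\}$ for all $l\ge2$. Equation \eqref{eq:kuramoto} with $l=2$ then gives $ky_1=0$ there, and so $k\equiv0$. The left-hand side of \eqref{eq:dissipation} is finite, so this applies to every locally uniform limit of the translates $y_l(\cdot+t_j,\cdot)$ with $t_j\to-\infty$. By the Arzel\`a--Ascoli theorem, $k(t)\to0$ as $t\to-\infty$. The right-hand side of \eqref{eq:dissipation} therefore vanishes, and the same observation applies to the solution itself.
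\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sharp} under (ii)]
By Lemma~\ref{lem:positive}, Proposition~\ref{pr:small} holds with a single $\eta$ for all large $\beta$. Suppose that there are $\beta_j\to\infty$, couplings $\kappa_j\le\kappa_c$, and equilibria $\mu^j$ whose entropy does not tend to zero. Put $K_j=\kappa_j/\gamma_j$. There are then times $t_j\ge j$ with $K_j|Z_j(t_j)|\ge\eta/2$. Since $\gamma/\kappa_c=\int\gamma a_0\varphi\dd t\to\Lambda/2$, we may assume that $K_j\to K\le2/\Lambda$.

Define
\[
y_l^j(t,\xi):=\int e^{ilx+i\xi\omega}\dd\mu^j_{t_j+t} .
\]
By \eqref{eq:u}, the feedbacks are bounded by $\gamma_jK_j/\beta_j\le C$. By \eqref{eq:modes}, $|\dot z_l^\omega|\le C_l(1+|\omega|)$. So for each $l$ the functions $y_l^j$ share a modulus of continuity. Along a subsequence they converge locally uniformly to functions $y_l$, and $k:=Ky_1(\cdot,0)$ satisfies $|k(0)|\ge\eta/2$.

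In \eqref{eq:mild}, we have $|\cB(u^2)|\le C\int e^{-\beta_j\tau}\chi(\tau)\dd\tau\to0$. For each $\omega$, the kernel $\gamma_je^{-(\gamma_j+i\omega)\tau}$ is an approximate identity. Hence the shifted feedbacks converge to $-\Im(\bar ke^{ix})$, boundedly and locally uniformly in $(t,x)$, for each $\omega$. Integrate \eqref{eq:modes} against $e^{i\xi\omega}g(\mathrm d\omega)$, in the sense of distributions, and pass to the limit. This gives \eqref{eq:kuramoto}. By Lemma~\ref{lem:liouville}, $k\equiv0$, a contradiction.
\end{proof}

\appendix
\section{Parabolic estimates}\label{app}

We justify Lemma~\ref{lem:response}. In the frame $x-\omega t$, the problem has frequency zero and field $e^{-i\omega t}h(t)$. This is why no bound depends on $\omega$.

The value function $v$ is bounded. Using the same control from two starting points gives
\[
|v_x(t)|_\infty\le\int_0^\infty e^{-\beta\tau}|h(t+\tau)|\dd\tau .
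\]
By the standard theory of uniformly parabolic control problems \cite{FS}, $v$ is a classical solution of
\[
v_t+v_{xx}+\omega v_x-\tfrac12v_x^2-\Re(\bar he^{ix})=\beta v .
\]
For any bounded classical solution of this equation with bounded gradient, It\^o's formula shows that the cost of a control $\alpha$ is
\[
\mathbb E\,v(0,X_0)+\frac12\,\mathbb E\int_0^\infty e^{-\beta t}|\alpha_t+v_x(t,X_t)|^2\dd t .
\]
So such a solution is unique, and $u=-v_x$ gives the only optimal control. Differentiation in $x$ yields \eqref{eq:u}, and Duhamel's formula yields \eqref{eq:mild}.

The operator $\partial_xS^\omega_\tau$ gains half a derivative in H\"older spaces, with norm at most $C(1+\tau^{-3/4})e^{-\tau}$. By iteration, any bounded solution $u$ of \eqref{eq:mild} has bounded $x$-derivatives of all orders. It also has mean zero. A primitive of $-u$, corrected by a bounded function of time, then solves the equation for $v$. This proves uniqueness in \eqref{eq:mild}.

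Finally, the drift in the moving frame is bounded with all its $x$-derivatives. The two-sided Gaussian estimates of \cite{Aronson} bound $\rho$ above and below for $t\ge t_1$, uniformly in the initial law. The same iteration, applied to Duhamel's formula for \eqref{eq:fp}, bounds the derivatives of $\rho$.

\end{document}
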